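\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Disjoint boundaries and C*-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which countable groups have infinitely many mutually disjoint faithful boundary actions: they are exactly the C*-simple groups. A nontrivial such group has continuum many, and each of its metrizable minimal flows is disjoint from a topologically free boundary. It follows that the Furstenberg boundary of a direct product need not be an irreducible extension of the product of the Furstenberg boundaries.

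As an application, we show that a group with trivial amenable radical is C*-simple if and only if all its just non-amenable normal subgroups are. We also give a partial answer to a question of Francoeur and Le Boudec on residually finite groups.
\end{abstract}

\maketitle

\section{Introduction}

A family of minimal flows of a discrete group $G$ is \emph{mutually disjoint} if the diagonal action on their product is minimal. The notion goes back to Furstenberg \cite{F67}. In \cite{GTWZ21}, Glasner, Tsankov, Weiss and Zucker proved that every countably infinite group has continuum many mutually disjoint free metrizable minimal flows, and that each of its metrizable minimal flows is disjoint from a free minimal flow. Building on work of Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV19}, they also obtained free minimal proximal flows for all countable ICC groups.

A \emph{boundary} is a flow which is minimal and strongly proximal. Kalantar and Kennedy showed in \cite{KK17} that $G$ has a topologically free boundary precisely when it is \emph{C*-simple}, meaning that $C^*_r(G)$ is simple. The constructions in \cite{FTV19,GTWZ21} contract pairs of points rather than probability measures, and they leave untreated the disjointness problem for boundaries: which groups have infinitely many mutually disjoint faithful boundaries? To our knowledge, no answer has been given, even for C*-simple groups. We solve the problem for all countable groups.

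\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
For a nontrivial countable group $G$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $G$ is C*-simple;
\item every metrizable minimal $G$-flow is disjoint from some topologically free metrizable boundary;
\item $G$ has continuum many mutually disjoint topologically free metrizable boundaries;
\item for every $n$, the group $G$ has $n$ mutually disjoint faithful boundaries.
\end{enumerate}
\end{thm}

One faithful boundary exists if and only if the amenable radical $R(G)$ is trivial, which in turn is equivalent to uniqueness of the trace on $C^*_r(G)$ \cite{BKKO17}. Thus the difference between unique trace and simplicity is measured by the number of disjoint faithful boundaries. In Example \ref{ex:LB}, we observe that no two nontrivial boundaries of the simple groups of Le Boudec \cite{LB17} are disjoint.

As in \cite{FTV19,GTWZ21}, the flows are found by a Baire category argument, and we follow \cite{GTWZ21} in using Mycielski's theorem to get continuum many. In place of strongly irreducible subshifts, we use convex subflows of $[0,1]^G$. Each of these receives an equivariant map from the Furstenberg boundary $\partial_FG$, and convexity allows us to alter this map near finitely many points with trivial stabilizer.

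The resulting boundaries vary continuously over a Cantor set, which has the following consequence.

\begin{thm}[Theorem \ref{thm:product}]
Let $G$ and $H$ be countable groups, with $G$ nontrivial and C*-simple and $H$ non-amenable. Then the factor map $\partial_F(G\times H)\to\partial_FG\times\partial_FH$ is not irreducible.
\end{thm}

Condition (4) of Theorem \ref{thm:A} mentions neither freeness nor amenable subgroups, and it can be checked from the normal structure of $G$. Call a non-amenable normal subgroup $M$ \emph{just non-amenable in $G$} if $M/L$ is amenable for every nontrivial $L\unlhd G$ contained in $M$.

\begin{thm}[Theorem \ref{thm:normal}]
A group $G$ with trivial amenable radical is C*-simple if and only if every normal subgroup which is just non-amenable in $G$ is C*-simple. In particular, $G$ is C*-simple if it has no such subgroup.
\end{thm}

Francoeur and Le Boudec point out in \cite{FLB} that it is unknown whether a residually finite group with trivial amenable radical must be C*-simple. They prove this when all amenable subgroups are virtually solvable or, more generally, when amenability of subgroups is detected by laws. We do not settle their question. We obtain the following partial answer, in which no law is imposed.

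\begin{thm}[Theorem \ref{thm:rf}]
Let $G$ be a residually finite group with trivial amenable radical whose point stabilizers in $\partial_FG$ are locally finite. The normal subgroup generated by these stabilizers is residually nilpotent, and it is trivial if it is finitely generated. Moreover, $G$ is C*-simple if it is finitely generated and just infinite, or if it is residually a non-abelian finite simple group.
\end{thm}

\section{Generic convex flows}

All groups are discrete. A \emph{$G$-flow} is a nonempty compact Hausdorff space $X$ with an action of $G$ by homeomorphisms. It is \emph{strongly proximal} if every orbit closure in the space $\Prob(X)$ of Radon probability measures contains a point mass. Hence $X$ is a boundary if and only if every such orbit closure contains all point masses. It is \emph{topologically free} if the fixed set $\Fix(g)$ has empty interior for all $g\neq e$.

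We use the following properties of the Furstenberg boundary.
\begin{enumerate}[\upshape(F1)]
\item\label{F1} The flow $\partial_FG$ is a boundary which factors onto every boundary. It admits a continuous equivariant map into every nonempty compact convex set on which $G$ acts by affine homeomorphisms \cite[Chapter III]{G76}.
\item\label{F2} The space $\partial_FG$ is extremally disconnected, each $\Fix(g)\subseteq\partial_FG$ is clopen, and the kernel of the action is $R(G)$ \cite[Sections 2 and 3]{BKKO17}.
\item\label{F3} The group $G$ is C*-simple if and only if it acts freely on $\partial_FG$ (\cite{KK17}, \cite[Theorem 3.1]{BKKO17}).
\item\label{F4} If $N\unlhd G$, then the action of $N$ on $\partial_FN$ extends to $G$. Moreover, $G$ is C*-simple if and only if $N$ and its centralizer $C_G(N)$ are C*-simple \cite[Section 5 and Theorem 1.4]{BKKO17}.
\end{enumerate}

The next lemma collects some standard facts.

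\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Products of strongly proximal flows are strongly proximal.
\item A factor map between minimal flows sends nonempty open sets to sets with nonempty interior.
\item A boundary with more than one point has no isolated points.
\item Let $W$ be a boundary, $X$ a minimal flow, and $Z\subseteq W\times X$ a minimal subflow. Then every orbit closure in $\Prob(W)\times X$ contains $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), contract finitely many marginals one after another, and use compactness. For (2), a nonempty open set contains a closed set with nonempty interior, and finitely many translates of the image of this closed set cover the factor. For (3), a minimal flow with an isolated point is finite, so it has an invariant probability measure.

For (4), let $(\rho,x)\in\Prob(W)\times X$ and choose $w$ with $(w,x)\in Z$. Take a net $(g_i)$ which contracts $(\rho+\delta_w)/2$ to a point mass and for which $g_ix$ converges. Then $g_i(\rho,x)$ and $g_i(\delta_w,x)$ have the same limit. So the orbit closure of $(\rho,x)$ meets $Z$, and therefore contains it.
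\end{proof}

For the rest of this section, $G$ is a nontrivial countable C*-simple group and $W:=\partial_FG$. Let $\Omega:=[0,1]^G$, with the action $(g\omega)(h):=\omega(hg)$. For a nonempty finite set $B\subseteq G$, write
\[
\|\omega-\omega'\|_B:=\max_{b\in B}|\omega(b)-\omega'(b)|.
\]
Let $\cK$ be the set of nonempty closed convex $G$-invariant subsets of $\Omega$. It is compact and metrizable in the Vietoris topology. A basic neighborhood of $K\in\cK$ is given by a finite set $B$ and a number $\delta>0$, and consists of those $L$ whose Hausdorff distance from $K$ with respect to $\|\cdot\|_B$ is at most $\delta$.

The following lemma is the only step of the construction which uses freeness.

\begin{lemma}\label{lem:plant}
Let $K\in\cK$, let $\alpha_1,\dots,\alpha_m\in K$, let $B\subseteq G$ be finite and symmetric with $e\in B$, let $\delta>0$, and let $O\subseteq W$ be nonempty and open. There are a continuous equivariant map $\psi\colon W\to\Omega$ and nonempty clopen sets $U_1,\dots,U_m\subseteq O$ such that:
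\begin{enumerate}[\upshape(1)]
\item for every $w\in W$, there is $\omega\in K$ with $\|\psi(w)-\omega\|_B\leq\delta$;
\item $\|\psi(u)-\alpha_j\|_B=0$ for all $j$ and all $u\in U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $r\geq1/\delta$. Let $|g|$ be the word length with respect to $B$, with $|g|=\infty$ for $g\notin\langle B\rangle$, and put
\[
t(g):=\max\Big\{0,\min\Big\{1,\frac{r+1-|g|}{r}\Big\}\Big\}.
\]
Then $t=1$ on $B$, $t=0$ outside $B^r$, and $|t(bg)-t(g)|\leq\delta$ for all $b\in B$ and $g\in G$.

By \ref{F3} and Lemma \ref{lem:basic}(3), the set $O$ is infinite. Choose $w_1,\dots,w_m\in O$ such that the finite sets $B^{r+2}w_j$ are pairwise disjoint. Since the action is free, there are clopen neighborhoods $U_j\subseteq O$ of $w_j$ such that the sets $gU_j$, for $g\in B^{r+2}$ and $1\leq j\leq m$, are pairwise disjoint.

By \ref{F1}, there is a continuous equivariant map $\beta\colon W\to K$. Define a continuous function $f\colon W\to[0,1]$ by
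\[
f(w):=\begin{cases}
(1-t(g))\,\beta(w)(e)+t(g)\,\alpha_j(g)&\text{if $w\in gU_j$ with $g\in B^{r+2}$},\\
\beta(w)(e)&\text{otherwise},
\end{cases}
\]
and let $\psi(w)(h):=f(hw)$. The map $\psi$ is continuous and equivariant.

If $w\notin\bigcup_jB^{r+1}U_j$, then $Bw$ misses $\bigcup_jB^rU_j$, so $\psi(w)$ and $\beta(w)$ agree on $B$. If $w\in gU_j$ with $g\in B^{r+1}$, then
\[
\psi(w)(b)=(1-t(bg))\,\beta(w)(b)+t(bg)\,(g\alpha_j)(b)\qquad(b\in B).
\]
Hence $\psi(w)$ is within $\delta$ on $B$ of $(1-t(g))\beta(w)+t(g)\,g\alpha_j$, which lies in $K$ by convexity and invariance. This proves (1). Taking $g=e$ in the displayed formula gives (2).
\end{proof}

\begin{proposition}\label{prop:generic}
Let $X$ be a metrizable minimal $G$-flow. The set of $K\in\cK$ such that $K$ is a topologically free boundary and $K\times X$ is minimal is comeager in $\cK$.
\end{proposition}

\begin{proof}
Given a nonempty finite set $A\subseteq G$, a number $\eps>0$ and a nonempty open set $V\subseteq X$, let $\cU(A,\eps,V)$ consist of those $K\in\cK$ such that, for every $(\alpha,\lambda,x)\in K\times\Prob(K)\times X$, there is $g\in G$ with
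\begin{equation}\label{eq:good}
\int\|g\omega-\alpha\|_A\,d\lambda(\omega)<\eps\qquad\text{and}\qquad gx\in V.
\end{equation}
The triples for which no such $g$ exists form a closed subset of $\Omega\times\Prob(\Omega)\times X$. If $K_n\to K$, then every limit point of a sequence of triples in $K_n\times\Prob(K_n)\times X$ lies in $K\times\Prob(K)\times X$. Therefore $\cU(A,\eps,V)$ is open.

We claim that it is dense. Fix $K\in\cK$, a finite symmetric set $B\supseteq A\cup\{e\}$, and $0<\delta<\eps/3$. Choose $\alpha_1,\dots,\alpha_m\in K$ which are $\delta$-dense in $K$ for $\|\cdot\|_B$. Let $Z\subseteq W\times X$ be a minimal subflow. By Lemma \ref{lem:basic}(2), the projection of $Z\cap(W\times V)$ to $W$ contains a nonempty open set $O$. Take $\psi$ and $U_1,\dots,U_m$ from Lemma \ref{lem:plant}, and put
\[
L:=\Big\{\int\psi\,d\rho:\rho\in\Prob(W)\Big\}\in\cK.
\]
The points within $\delta$ of $K$ for $\|\cdot\|_B$ form a closed convex set containing $\psi(W)$, and hence $L$. Conversely, every point of $K$ is within $\delta$ of $\psi(W)$ by Lemma \ref{lem:plant}(2). So $L$ lies in the neighborhood of $K$ given by $B$ and $\delta$.

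Let $(\alpha,\lambda,x)\in L\times\Prob(L)\times X$, and choose $j$ with $\|\alpha-\alpha_j\|_B\leq2\delta$. Lift $\lambda$ to a probability measure on $\Prob(W)$, and let $\rho\in\Prob(W)$ be the barycenter of the lift. Since $Z$ meets $U_j\times V$, Lemma \ref{lem:basic}(4) gives $g\in G$ with $(g\rho)(U_j)>1-\delta$ and $gx\in V$. By convexity of the seminorm,
\[
\int_L\|g\omega-\alpha\|_A\,d\lambda(\omega)\leq\int_W\|\psi(gw)-\alpha\|_B\,d\rho(w)\leq2\delta+\delta<\eps.
\]
Thus $L\in\cU(A,\eps,V)$, proving the claim.

Suppose that $K$ lies in $\cU(A,1/k,V)$ for all $A$, all $k\geq1$, and all $V$ in a countable base of $X$. By \eqref{eq:good}, every orbit closure in $\Prob(K)$ contains every $\delta_\alpha$ with $\alpha\in K$, so $K$ is a boundary. Taking $\lambda$ to be a point mass shows that $K\times X$ is minimal.

Finally, fix $g\neq e$. The set of $K\in\cK$ on which $g$ acts nontrivially is open. It is dense, because if $g$ acts trivially on $K$, then it acts nontrivially on $(1-s)K+s\Omega$ for $0<s<1$. If $g$ moves $\omega\in K$ and fixes $\alpha\in K$, then it moves $(1-s)\alpha+s\omega$ for $0<s<1$. So $\Fix(g)$ has empty interior in $K$ whenever $g$ acts nontrivially on $K$. Intersecting over all $g\neq e$ completes the proof.
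\end{proof}

\begin{proposition}\label{prop:cantor}
There is a Cantor set $\cC\subseteq\cK$ whose elements are mutually disjoint topologically free boundaries.
\end{proposition}

\begin{proof}
Let $R_n$ be the set of $(K_1,\dots,K_n)\in\cK^n$ for which $Y:=K_1\times\dots\times K_n$ is minimal. Fix a compatible metric $d$ on $\Omega^n$. Minimality means that, for each $k$, the set $Y\times Y$ is contained in the open set
\[
\{(p,q):d(gp,q)<1/k\text{ for some }g\in G\}.
\]
So $R_n$ is a $G_\delta$. It is dense, by induction on $n$ and Proposition \ref{prop:generic} applied to $X=K_1\times\dots\times K_{n-1}$. The topologically free boundaries are also comeager in $\cK$.

An isolated point $K$ of $\cK$ would be topologically free with $K\times K$ minimal, which is impossible as $G$ is nontrivial. Hence $\cK$ is perfect. Mycielski's theorem \cite[Theorem 19.1]{K95} says that, given countably many comeager relations on a nonempty perfect Polish space, there is a Cantor set in which all tuples of distinct points satisfy these relations. This gives $\cC$, since a product of flows is minimal when all its finite subproducts are.
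\end{proof}

\section{Disjoint boundaries}

We next show that a fixed point in the Furstenberg boundary limits disjointness. Covering $\partial_FG$ by finitely many fixed sets is a standard device; see, for instance, \cite{BGK26}.

\begin{proposition}\label{prop:bound}
Let $G$ be any group, and suppose that $g\in G$ fixes a point of $\partial_FG$. Then there is $n$ such that $G$ does not have $n$ mutually disjoint boundaries on each of which $g$ acts nontrivially.
\end{proposition}

\begin{proof}
By \ref{F2} and minimality, there are conjugates $g_1,\dots,g_n$ of $g$ whose fixed sets cover $\partial_FG$. Suppose that $X_1,\dots,X_n$ are mutually disjoint boundaries on which $g$ acts nontrivially, and choose $x_i\in X_i$ with $g_ix_i\neq x_i$. The product of the $X_i$ is a boundary by Lemma \ref{lem:basic}(1), so it is a factor of $\partial_FG$. A preimage of $(x_1,\dots,x_n)$ is fixed by none of the $g_i$, a contradiction.
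\end{proof}

\begin{theorem}\label{thm:main}
For a nontrivial countable group $G$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $G$ is C*-simple;
\item every metrizable minimal $G$-flow is disjoint from some topologically free metrizable boundary;
\item $G$ has continuum many mutually disjoint topologically free metrizable boundaries;
\item for every $n$, the group $G$ has $n$ mutually disjoint faithful boundaries.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\implies$(2) follows from Proposition \ref{prop:generic}, and (1)$\implies$(3) from Proposition \ref{prop:cantor}.

(2)$\implies$(4) follows by applying (2) repeatedly to the product of the boundaries already chosen, and (3)$\implies$(4) is clear.

(4)$\implies$(1). By Proposition \ref{prop:bound}, no $g\neq e$ fixes a point of $\partial_FG$. Now apply \ref{F3}.
\end{proof}

Condition (4) can fail already for $n=2$, even when $R(G)$ is trivial.

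\begin{example}\label{ex:LB}
Le Boudec \cite{LB17} gave finitely generated non-amenable simple groups $G$ acting on a tree, such that the stabilizer $H$ of some end is amenable and two nontrivial elements $a,b$ have disjoint supports in the space of ends. Every conjugate of $H$ contains $a$ or $b$.

Let $X$ be a boundary and let $\rho\in\Prob(X)$ be $H$-invariant. Each translate of $\rho$ is fixed by $a$ or $b$, and hence so is each point mass. If $X_1$ and $X_2$ are nontrivial boundaries, then they are faithful, so $X_1\times X_2$ has a point moved by both $a$ and $b$. Thus $X_1\times X_2$ is not a boundary, and $X_1$ and $X_2$ are not disjoint.
\end{example}

\subsection*{Direct products}
A continuous surjection of compact Hausdorff spaces is \emph{irreducible} if no proper closed subset maps onto the target. Equivalently, every nonempty open set contains the preimage of a nonempty open set. Note that $\partial_FG\times\partial_FH$ is a $(G\times H)$-boundary.

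\begin{theorem}\label{thm:product}
Let $G$ and $H$ be countable groups, with $G$ nontrivial and C*-simple and $H$ non-amenable. Then the factor map
\[
\pi=(\pi_1,\pi_2)\colon\partial_F(G\times H)\to\partial_FG\times\partial_FH
\]
is not irreducible.
\end{theorem}

\begin{proof}
A nonempty proper clopen subset of $\partial_FH$ defines a factor map $q$ onto a nontrivial boundary $Z\subseteq\{0,1\}^H$. By Lemma \ref{lem:basic}(3), $Z$ is a Cantor set. Choose a homeomorphism $z\mapsto K_z$ from $Z$ onto the set $\cC$ of Proposition \ref{prop:cantor}, and let $b_z\colon\partial_FG\to K_z$ be the factor map. No $K_z$ is a singleton, so by invariance the function $\omega\mapsto\omega(e)$ is nonconstant on $K_z$. By compactness of $\cC$, its oscillation on every $K_z$ is at least some fixed $\delta>0$.

Consider the $(G\times H)$-flow
\[
Y:=\{(z,(\omega_h)_h)\in Z\times\Omega^H:\omega_h\in K_{hz}\text{ for all }h\in H\},
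\]
with action $(g,k)(z,(\omega_h)_h):=(kz,(g\omega_{hk})_h)$. Using $H$, any probability measure on $Y$ can be pushed into a single fiber over $Z$. On that fiber, $G$ acts strongly proximally by Lemma \ref{lem:basic}(1). So $Y$ is strongly proximal and contains a boundary. This gives a continuous equivariant map
\[
(\varphi_Z,(\varphi_h)_h)\colon\partial_F(G\times H)\to Y.
\]
The graphs of $\varphi_Z$ and $q\circ\pi_2$ are minimal, so $\varphi_Z=q\circ\pi_2$ by Lemma \ref{lem:basic}(4). For $\eta\in\partial_FH$, the set
\[
E_\eta:=\{(\varphi_e(p),\pi_1(p)):\pi_2(p)=\eta\}
\]
is therefore a $G$-subflow of $K_{q(\eta)}\times\partial_FG$. By the same lemma, $E_\eta$ contains $(b_{q(\eta)}(x),x)$ for every $x\in\partial_FG$.

Suppose that $\pi$ is irreducible. Then the continuous function $f(p):=\varphi_e(p)(e)$ has oscillation less than $\delta$ on $\pi^{-1}(O\times O')$, for some nonempty open sets $O\subseteq\partial_FG$ and $O'\subseteq\partial_FH$. By Lemma \ref{lem:basic}(2), the set $q(O')$ contains infinitely many distinct points $z_1,z_2,\dots$. By disjointness,
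\[
(b_{z_n})_n\colon\partial_FG\to\prod_nK_{z_n}
\]
is a factor map of minimal flows. The image of $O$ thus has nonempty interior, which forces $b_{z_n}(O)=K_{z_n}$ for some $n$. Take $\eta\in O'$ with $q(\eta)=z_n$. By what we showed about $E_\eta$, the function $f$ takes every value $\omega(e)$, $\omega\in K_{z_n}$, on $\pi^{-1}(O\times\{\eta\})$. This contradicts the choice of $\delta$.
\end{proof}

\section{Application: normal subgroups}

In this section, groups need not be countable. Given $N\unlhd G$, let $\ell(N)$ be the supremum of those $n$ for which there are normal subgroups $N\supseteq N_0\supseteq\dots\supseteq N_n$ of $G$ with every $N_{i-1}/N_i$ non-amenable.

\begin{lemma}\label{lem:length}
If $g\in G$ fixes a point of $\partial_FG$, then its normal closure $N$ satisfies $\ell(N)<\infty$.
\end{lemma}

\begin{proof}
Given a chain as above, let $X_i:=\partial_F(N_{i-1}/N_i)$. By \ref{F4}, applied to $G/N_i$, this is a $G$-boundary. The subgroup $N_{i-1}$ acts minimally and nontrivially on $X_i$, and trivially on $X_j$ for $j<i$. In particular, the kernel of the action on $X_i$ does not contain $N$, so it does not contain $g$.

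Assume that $X_1\times\dots\times X_{i-1}$ is minimal. Any subflow of $X_1\times\dots\times X_i$ projects onto it, with fibers which are closed and $N_{i-1}$-invariant. These fibers are all of $X_i$. By induction, $X_1,\dots,X_n$ are mutually disjoint, and Proposition \ref{prop:bound} bounds $n$.
\end{proof}

\begin{theorem}\label{thm:normal}
A group $G$ with trivial amenable radical is C*-simple if and only if every normal subgroup which is just non-amenable in $G$ is C*-simple.
\end{theorem}

\begin{proof}
Necessity follows from \ref{F4}. Conversely, suppose that $G$ is not C*-simple, and let $N$ be the normal closure of an element $g\neq e$ with a fixed point in $\partial_FG$. Since $\partial_FN$ is a factor of $\partial_FG$, the element $g$ fixes a point of $\partial_FN$. So $N$ is not C*-simple, and $\ell(N)<\infty$ by Lemma \ref{lem:length}.

Among the normal subgroups of $G$ which are not C*-simple, choose $M$ with $\ell(M)$ minimal. Then $\ell(M)$ is finite, and $M$ is nontrivial, hence non-amenable. We claim that $M$ is just non-amenable in $G$.

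Otherwise, there is a nontrivial $L\unlhd G$ inside $M$ with $M/L$ non-amenable, so that $\ell(L)<\ell(M)$. As $R(G)$ is trivial, $L$ is non-amenable and has trivial center. Hence $L$ embeds in $M/C_M(L)$, and the normal subgroup $C_M(L)$ of $G$ also satisfies $\ell(C_M(L))<\ell(M)$. By minimality, $L$ and $C_M(L)$ are C*-simple. Then $M$ is C*-simple by \ref{F4}, a contradiction.
\end{proof}

\begin{example}
Let $\Gamma$ be the free group of countably infinite rank in any variety of groups. We show that $\Gamma/R(\Gamma)$ is C*-simple.

Let $\Gamma_m$ be the subgroup generated by the first $m$ generators. If $g\notin R(\Gamma)$, then finitely many conjugates of $g$ generate a non-amenable group, so $g\in\Gamma_m\setminus R(\Gamma_m)$ for some $m$. For each $n$, the remaining generators can be used to extend the diagonal map $\Gamma_m\to\Gamma_m^n$ to a surjection $\Gamma\to\Gamma_m^n$. The $n$ coordinate actions on $\partial_F\Gamma_m$ are mutually disjoint $\Gamma$-boundaries on which $g$ acts nontrivially. By Proposition \ref{prop:bound}, $\Gamma/R(\Gamma)$ acts freely on $\partial_F\Gamma$, so it is C*-simple by \ref{F1} and \ref{F3}.

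This applies to free Burnside groups of infinite rank and arbitrary exponent. For sufficiently large odd exponent, C*-simplicity of non-cyclic free Burnside groups is due to Olshanskii and Osin \cite{OO14}.
\end{example}

\subsection*{Residually finite groups}
For $a\in G$, let $\supp a:=\partial_FG\setminus\Fix(a)$. We say that a finitely supported random element $a$ of $G$ is \emph{$\eps$-sparse} if $\mathbb P(z\in\supp a)\leq\eps$ for every $z\in\partial_FG$. The next lemma uses the Hahn--Banach averaging argument familiar from \cite{H16}.

\begin{lemma}\label{lem:sparse}
Let $\varphi\colon G\to Q$ be a homomorphism to a finite group, let $x,y\in\partial_FG$, let $g\in G_y$, and let $0<\eps<1$. There is an $\eps$-sparse random element with values in $S:=\{a\in G_x:\varphi(a)=\varphi(g)\}$. In particular, $\varphi(G_x)$ does not depend on $x$.
\end{lemma}

\begin{proof}
First, $\partial_FG$ is a boundary for $M:=\ker\varphi$. Indeed, let $T$ be a transversal of $M$ and let $\sigma\in\Prob(\partial_FG)$. Take a net $(g_i)$ contracting the average of the measures $t\sigma$, $t\in T$, to a given point mass. Along a subnet, $g_it\in M$ for a fixed $t\in T$, and $g_it\sigma$ converges to that point mass.

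Let $\rho\in\Prob(\partial_FG)$. Pushing $(\rho+\delta_x)/2$ towards $y$, we find $m\in M$ with $mx\in\Fix(g)$ and $(m\rho)(\Fix(g))>1-\eps$. Then $a:=m^{-1}gm$ lies in $S$ and $\rho(\supp a)<\eps$. Since $\rho$ was arbitrary, the Hahn--Banach theorem shows that the convex hull of $\{1_{\supp a}:a\in S\}$ meets the open convex set $\{f:\max f<\eps\}$ in $C(\partial_FG,\mathbb R)$. The coefficients of such a convex combination give the required distribution.
\end{proof}

The commutator estimate in the following proof is a probabilistic form of Bochert's classical argument for permutation groups (see \cite{DM96}).

\begin{proposition}\label{prop:nil}
Suppose that $R(G)$ is trivial and that $G_x$ is locally finite for some $x\in\partial_FG$. Then the image of $G_x$ in every finite quotient of $G$ is nilpotent.
\end{proposition}

\begin{proof}
Write $[a,b]:=a^{-1}b^{-1}ab$ and $D:=\supp a\cap\supp b$. Considering separately the points moved by only one of $a$ and $b$, one checks that
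\[
\supp[a,b]\subseteq D\cup a^{-1}D\cup b^{-1}D.
\]
Let $a$ and $b$ be independent, with $a$ $\delta$-sparse and $b$ $\eps$-sparse. A point $z$ lies in $a^{-1}D$ exactly when $z\in\supp a$ and $az\in\supp b$. Conditioning on $a$, this has probability at most $\delta\eps$. The same bound holds for $D$ and $b^{-1}D$, so $[a,b]$ is $3\delta\eps$-sparse.

Let $\varphi\colon G\to Q$ be a finite quotient and let $q,r\in\varphi(G_x)$. By Lemma \ref{lem:sparse}, there are independent $\frac16$-sparse random elements $c_0,b_1,b_2,\dots$ of $G_x$, with the $b_n$ identically distributed, such that $\varphi(c_0)=q$ and $\varphi(b_n)=r$. All their values lie in one finite subgroup $K\leq G_x$.

The random element $c_n:=[c_{n-1},b_n]$ is $2^{-n}$-sparse, and it takes some value $k\in K$ with probability at least $1/|K|$. Once $2^n>|K|$, this $k$ moves no point of $\partial_FG$, so $k=e$ by \ref{F2}. Applying $\varphi$ gives
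\[
[\dots[[q,r],r],\dots,r]=e.
\]
Thus $\varphi(G_x)$ is a finite Engel group, and it is nilpotent by Zorn's theorem \cite[12.3.4]{R96}.
\end{proof}

\begin{theorem}\label{thm:rf}
Let $G$ be a residually finite group with trivial amenable radical such that $G_x$ is locally finite for all $x\in\partial_FG$. Let $N\unlhd G$ be generated by these stabilizers. Then:
\begin{enumerate}[\upshape(1)]
\item $N$ is residually nilpotent;
\item if $N$ is finitely generated, then $N$ is trivial;
\item $G$ is C*-simple if it is finitely generated and just infinite, or if it is residually a non-abelian finite simple group.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $x\in\partial_FG$. By Lemma \ref{lem:sparse}, $N$ and $G_x$ have the same image in every finite quotient of $G$. By Proposition \ref{prop:nil}, this image is nilpotent, which proves (1).

(2). The group $N/[N,N]$ is finitely generated, abelian and generated by torsion elements, so it is finite. Choose a finite-index normal subgroup $M_0\unlhd G$ for which $(N\cap M_0)[N,N]$ is minimal. By local finiteness, there is a finite subgroup $K\leq G_x$ with $K(N\cap M_0)=N$.

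For every finite-index normal subgroup $M\leq M_0$ of $G$, minimality gives $K(N\cap M)[N,N]=N$. So $K$ surjects onto the abelianization of the nilpotent group $N/(N\cap M)$, and hence onto that group. By residual finiteness, $|N|\leq|K|$. Therefore $N\leq R(G)$ is trivial.

(3). In the first case, $N$ is trivial or has finite index, so it is finitely generated and (2) applies. In the second case, the image of $N$ in each non-abelian finite simple quotient of $G$ is nilpotent and normal, hence trivial. In both cases $N$ is trivial, and $G$ is C*-simple by \ref{F3}.
\end{proof}

\end{document}
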